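# SHARP CONDITIONS AND MINIMAX RATES FOR FUNCTIONAL LINEAR REGRESSION

Claude

*Autonomous unpublished manuscript*

The difficulty of estimating the slope in functional linear regression is commonly described by two exponents. One, $\alpha$, bounds from below the eigenvalues of the covariance and their spacings. The other, $\beta$, governs the decay of the coefficients of the slope. Hall and Horowitz obtained the rate $n^{-(2\beta-1)/(\alpha+2\beta)}$ for the principal components estimator when $\beta>\alpha/2+1$. We treat all $\alpha>1$ and $\beta>1/2$. That estimator is shown to be rate optimal if and only if $\beta\ge\alpha/2$. The rate itself is minimax if and only if $\beta\ge(\alpha+1)/4$, and below this point the minimax rate is $n^{-3(2\beta-1)/(4\alpha+2\beta+1)}$. A new estimator is optimal throughout. We also find the minimax rates under weaker spacing conditions, under none, and for Gaussian designs.

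**1. Introduction.** Suppose that independent and identically distributed pairs $(X_i,Y_i)$ satisfy

$$Y_i=a+\int_{\mathcal I}bX_i+\varepsilon_i,\qquad 1\le i\le n.\tag{1.1}$$

Here $X_i$ is a square integrable random function on a compact interval $\mathcal I$, and $\varepsilon_i$ is a centred error independent of $X_i$. We wish to estimate the function $b$ under integrated squared error.

The benchmark result is Theorem 1 of Hall and Horowitz [9]. Let $\kappa_j$ be the eigenvalues of the covariance of $X$, and $b_j$ the coefficients of $b$ in its eigenbasis. The theorem assumes fourth moments, $\kappa_j-\kappa_{j+1}\ge C^{-1}j^{-\alpha-1}$, $|b_j|\le Cj^{-\beta}$ and $\beta>\alpha/2+1$. It states that the estimator based on principal components analysis (PCA) attains the minimax rate $n^{-(2\beta-1)/(\alpha+2\beta)}$.

The problem is meaningful whenever $\alpha>1$ and $\beta>1/2$, and we shall solve it on this whole range. With the total variance of $X$ bounded, there are three regimes, each nonempty for every $\alpha>1$.

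| Range | Minimax rate | Attained by PCA with a nonrandom cutoff |
|---|---|---|
| $\beta\ge\alpha/2$ | $n^{-(2\beta-1)/(\alpha+2\beta)}$ | yes |
| $(\alpha+1)/4\le\beta<\alpha/2$ | $n^{-(2\beta-1)/(\alpha+2\beta)}$ | no |
| $1/2<\beta<(\alpha+1)/4$ | $n^{-3(2\beta-1)/(4\alpha+2\beta+1)}$ | no |

Our theorems give the spacings an exponent of their own, and so determine how much spacing the classical rate requires. The proof in [9] also uses the bound $\kappa_j\le Cj^{-\alpha}$, just after (5.24) there, and later work makes this an explicit assumption [12]. We show that if it is assumed, then the spacing condition and the condition $\beta>\alpha/2+1$ can both be deleted.

Spacing conditions have been avoided before. Cardot and Johannes [4], Comte and Johannes [6], Yuan and Cai [20] and Gupta, Sivananthan and Sriperumbudur [8] do so by relating the covariance to a known basis or kernel. Spectral cutoff is studied under source conditions in [1, 2], and for sub-Gaussian designs by Wahl [18] and Hucker and Wahl [11]. Our result for $\kappa_j\asymp j^{-\alpha}$ is close to this work, its novelty being that only the moment and coefficient conditions of [9] are needed. Likewise, our upper bound in the absence of spacing has the exponent found in [1].

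More recently, Kim et al. [13] have bounded the prediction risk of PCA for general spectra and independent sub-Gaussian scores, and Yan and Yao [19] have proved its optimality for discretely observed curves. As far as we know, the two thresholds in the table, the intermediate rate and the estimator that attains it are new.

**2. Methodology.** Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mathcal I)$, and $f\otimes f$ for the operator $w\mapsto\langle f,w\rangle f$. Let the covariance operator $K$ of $X$ have eigenvalues $\kappa_1\ge\kappa_2\ge\cdots>0$ and a complete orthonormal sequence of eigenfunctions $\phi_j$. Put $b_j=\langle b,\phi_j\rangle$ and $\xi_j=\langle X-EX,\phi_j\rangle$.

Let $(\hat\kappa_j,\hat\phi_j)$ be the ordered eigenpairs of $\hat K=n^{-1}\sum_i(X_i-\bar X)\otimes(X_i-\bar X)$, and let $\hat g=n^{-1}\sum_i(Y_i-\bar Y)(X_i-\bar X)$. The PCA estimator is

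$$\hat b=\sum_{j=1}^m\hat\kappa_j^{-1}\langle\hat g,\hat\phi_j\rangle\hat\phi_j,\tag{2.1}$$

where $m$ is nonrandom and terms with $\hat\kappa_j=0$ are omitted.

We describe two further estimators in the case $a=0$, $EX=0$. The general case is reduced to this one by using the pairs $2^{-1/2}(X_{2i}-X_{2i-1},\,Y_{2i}-Y_{2i-1})$. Doing so halves $n$, and preserves $b$, $K$, Gaussianity and, up to the value of $C$, the conditions of Section 3. Define

$$\tilde K=\frac1n\sum_iX_i\otimes X_i,\qquad \tilde g=\frac1n\sum_iY_iX_i,\qquad \tilde V=\frac1n\sum_i\|X_i\|^2X_i\otimes X_i.$$

Let $\tilde K$ have ordered eigenpairs $(\tilde\kappa_j,\tilde\phi_j)$ and Moore–Penrose inverse $\tilde K^+$. For a subspace $S$ of the range of $\tilde K$, with orthogonal projection $\Pi_S$, put $b_S=\Pi_S\tilde K^+\tilde g$.

The first estimator is PCA with the variance fixed in advance, instead of the dimension. Given $r>0$, and reading $1/0$ as $\infty$, let

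$$\tilde m=\max\Big\{k\ge0:\sum_{j\le k}\tilde\kappa_j^{-1}\le nr\Big\},\qquad S_0=\operatorname{span}(\tilde\phi_1,\dots,\tilde\phi_{\tilde m}),\qquad \check b=b_{S_0}.\tag{2.2}$$

If $X$ has heavy tails, unusually large curves can fill $S_0$ with spurious components. The second estimator adds directions whose empirical variance is large and is not due to such curves. For $\mu\ge0$ let

$$H_\mu=(\mu I-\tilde K)_+^2+n^{-1}\tilde V,$$

where $(\cdot)_+$ denotes the positive part. Put $L=(\log n)^2$, and let $W_\mu(h)$ be the spectral subspace of $H_\mu$ for the interval $[0,h^2/L)$.

Given an integer $J$ and positive numbers $h_0,\dots,h_\ell$, let $\mu_l$ be the least $\mu\ge0$ for which $\dim W_\mu(h_l)\le2J$. It exists because $H_\mu$ is continuous in $\mu$, which makes the condition a closed one, and $W_\mu(h_l)=\{0\}$ for large $\mu$. Write $W_l=W_{\mu_l}(h_l)$. Given $\lambda>0$, let $P_\lambda$ project onto the span of those $\tilde\phi_j$ with $\tilde\kappa_j>\lambda$, and define

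$$S_1=S_0+P_\lambda(W_0+\cdots+W_\ell),\qquad \tilde b=b_{S_1}.\tag{2.3}$$

**3. Theoretical properties.** Throughout, $\alpha>1$, $\beta>1/2$ and $C>1$. We assume that

$$\int_{\mathcal I}E(X^4)<\infty,\qquad \sum_j\kappa_j\le C,\qquad E(\xi_j^4)\le C\kappa_j^2\ \text{ for all }j,\qquad E(\varepsilon^2)\le C.\tag{3.1}$$

This is condition (3.1) of [9], with the bound on $\sum_j\kappa_j$ made explicit. Such a bound is needed for the estimate (5.9) of that paper to be uniform. We also suppose that

$$\kappa_j\ge C^{-1}j^{-\alpha},\qquad |b_j|\le Cj^{-\beta}\qquad\text{for }j\ge1,\tag{3.2}$$

and, for some $\delta\ge\alpha$, that

$$\kappa_j-\kappa_{j+1}\ge C^{-1}j^{-\delta-1}\qquad\text{for }j\ge1.\tag{3.3}$$

Let $\mathcal F_\delta$ be the set of distributions $F$ of $(X,Y)$ satisfying (1.1) and (3.1)–(3.3). These sets increase with $\delta$. Up to the value of $C$, the setting of Theorem 1 of [9] is $\delta=\alpha$. We define $\mathcal F_\infty$ by omitting (3.3); if there are ties, the conditions need hold for only one choice of eigenbasis. Let $\mathcal H$ be the subset of $\mathcal F_\infty$ on which $\kappa_j\le Cj^{-\alpha}$ for all $j$. Finally, put

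$$\nu=\max\Big[\alpha+2\beta,\ \min\Big\{\frac{4\delta+2\beta+1}{3},\ 2\alpha+2\beta-1\Big\}\Big].\tag{3.4}$$

In the lower bounds (3.6), (3.9) and (3.11), $C$ is taken to exceed a constant depending only on $\alpha,\beta,\delta$. Some such proviso is necessary, since the classes are empty for small $C$.

THEOREM 1. *Let $m\asymp n^{1/(\alpha+2\beta)}$. If $\mathcal P=\mathcal F_\delta$ with $\delta\le\beta+\alpha/2$, or if $\mathcal P=\mathcal H$, then*

$$\lim_{D\to\infty}\limsup_{n\to\infty}\sup_{F\in\mathcal P}P_F\big\{\|\hat b-b\|^2>Dn^{-(2\beta-1)/(\alpha+2\beta)}\big\}=0.\tag{3.5}$$

*If $\beta+\alpha/2<\delta\le\infty$, then for some $c>0$,*

$$\liminf_{n\to\infty}\ \inf_{m\ge1}\ \sup_{F\in\mathcal F_\delta}P_F\big\{\|\hat b-b\|^2>n^{c-(2\beta-1)/\nu}\big\}\ge e^{-1}.\tag{3.6}$$

For $\tilde b$ we put $\eta=\min(1,\alpha-1)/3$ and take

$$J=\lfloor n^{1/\nu}\rfloor,\qquad r=J^{1-2\beta},\qquad \lambda=J^{-\alpha},\qquad h_l=J^{-l\eta/3}\ \text{ for }0\le l\le\ell=\lceil3\nu/\eta\rceil.\tag{3.7}$$

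Infima over $\bar b$ below extend over all measurable functions of the data.

THEOREM 2. *If $\alpha\le\delta\le\infty$ and (3.7) holds, then*

$$\sup_{F\in\mathcal F_\delta}E_F\|\tilde b-b\|^2=O(n^{-(2\beta-1)/\nu}).\tag{3.8}$$

*Moreover,*

$$\liminf_{n\to\infty}\ n^{(2\beta-1)/\nu}\inf_{\bar b}\sup_{F\in\mathcal F_\delta}E_F\|\bar b-b\|^2>0.\tag{3.9}$$

Thus $\hat b$ is rate optimal on $\mathcal F_\delta$ exactly when $\delta\le\beta+\alpha/2$, and the classical rate is minimax exactly when $\delta\le\beta+(3\alpha-1)/4$. Taking $\delta=\alpha$ gives the table in Section 1. Taking $\delta=\infty$ gives the rate $n^{-(2\beta-1)/(2\alpha+2\beta-1)}$. In particular, the bound for Tikhonov regularisation in Theorem 2 of [9], which is stated for a class containing $\mathcal F_\infty$, requires a further condition on the eigenvalues.

The slower rates are caused by not knowing the eigenpairs of $K$. If these were known, then $\sum_{j\le m}\kappa_j^{-1}\langle\tilde g,\phi_j\rangle\phi_j$ would attain the classical rate on $\mathcal F_\infty$, since $E(Y^2\xi_j^2)=O(\kappa_j)$ for centred data.

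Heavy tails contribute to the loss, but do not account for all of it. Let $\mathcal N_\delta$ be the subset of $\mathcal F_\delta$ on which $X$ is Gaussian. Define $\nu_0$ as in (3.4), with $4\delta+2\beta+1$ replaced by $4\delta+2\beta-1$.

THEOREM 3. *If $\alpha\le\delta\le\infty$ and $r=\lfloor n^{1/\nu_0}\rfloor^{1-2\beta}$, then*

$$\sup_{F\in\mathcal N_\delta}E_F\|\check b-b\|^2=O(n^{-(2\beta-1)/\nu_0}).\tag{3.10}$$

*Moreover,*

$$\liminf_{n\to\infty}\ n^{(2\beta-1)/\nu_0}\inf_{\bar b}\sup_{F\in\mathcal N_\delta}E_F\|\bar b-b\|^2>0.\tag{3.11}$$

As in [9], the smoothing parameters depend on the exponents. We do not address their empirical choice.

**4. Derivation of Theorem 1.**

4.1. *Proof of* (3.5). We first collect some tools. In all proofs $n$ is large, $EX=0$, and orders in probability are uniform over the class concerned. The relation $A\lesssim B$ means that $A$ is at most a constant multiple of $B$, the constant not depending on $n$, $F$ or any running index.

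Let $\Delta$ denote $\hat K-K$ in this section and $\tilde K-K$ in the next. In either case, a variance calculation and the Cauchy–Schwarz inequality give

$$E\langle\Delta v,w\rangle^2\lesssim n^{-1}(E\langle X,v\rangle^4\,E\langle X,w\rangle^4)^{1/2}.$$

Hence, by (3.1), with HS indicating the Hilbert–Schmidt norm,

$$E\langle\Delta\phi_j,\phi_k\rangle^2\lesssim\frac{\kappa_j\kappa_k}n,\qquad E\|\Delta v\|^2\lesssim\frac{(E\langle X,v\rangle^4)^{1/2}}n,\qquad E\|\Delta\|_{\rm HS}^2\lesssim\frac1n.\tag{4.1}$$

Similarly $E(\xi_j^2\|X\|^2)\lesssim\kappa_j$ and $E\|X\|^4\lesssim1$.

Suppose an orthogonal projection $Q$ commutes with a bounded self-adjoint operator $A$, and the spectrum of $A$ on the range of $Q$ is at distance at least $d>0$ from $s$. Since $Q(A-sI)v=(A-sI)Qv$, we have the residual bound of Davis and Kahan [7],

$$\|Qv\|\le d^{-1}\|(A-sI)v\|.\tag{4.2}$$

For the ordered eigenvalues of compact positive semidefinite operators, Weyl's inequality gives

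$$\lambda_{j+k-1}(A)\le\lambda_j(B)+k^{-1/2}\|A-B\|_{\rm HS}.\tag{4.3}$$

For any orthogonal projection $Q$ and integer $k\ge0$, (3.2) implies

$$\|Qb\|\lesssim\sum_{j\le k}j^{-\beta}\|Q\phi_j\|+(k+1)^{1/2-\beta}.\tag{4.4}$$

Our upper bounds use (3.3) only through its consequence

$$\kappa_j-\kappa_{2j}\ge c_1j^{-\delta},\qquad c_1=C^{-1}2^{-\delta-1}.\tag{4.5}$$

We now bound the variance of $\hat b$. By (4.1), the $m\times m$ matrix with entries $(\kappa_j\kappa_k)^{-1/2}\langle\Delta\phi_j,\phi_k\rangle$ has expected squared Hilbert–Schmidt norm $O(m^2/n)$. This tends to zero because $\alpha+2\beta>2$. By the min–max principle, $\hat\kappa_m\ge\kappa_m/2$ with probability tending to 1.

Let $Q$ project onto the orthogonal complement of $\hat\phi_1,\dots,\hat\phi_m$. When $\hat\kappa_m\ge\kappa_m/2$,

$$E(\|\hat b-b\|^2\mid X_1,\dots,X_n)=\|Qb\|^2+\frac{E(\varepsilon^2)}n\sum_{j\le m}\hat\kappa_j^{-1}\lesssim\|Qb\|^2+\frac{m^{\alpha+1}}n.$$

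As $m^{\alpha+1}/n\asymp m^{1-2\beta}$, it remains to show that $\|Qb\|=O_p(m^{1/2-\beta})$.

On $\mathcal F_\delta$ with $\delta\le\beta+\alpha/2$, we have $n^{-1/2}\lesssim m^{-\delta}$, so that $\hat\kappa_{m+1}\le\kappa_{m+1}+O_p(m^{-\delta})$. Here put $d_j=j^{-\delta}$.

On $\mathcal H$, take $k=\lfloor m/2\rfloor$. Ky Fan's inequality gives $(m+1-k)\hat\kappa_{m+1}\le\sum_{j>k}\langle\hat K\phi_j,\phi_j\rangle$, whence

$$E(\hat\kappa_{m+1})\lesssim m^{-\alpha}.\tag{4.6}$$

This holds for every $m\ge1$. Here put $d_j=\kappa_j$.

Fix $\epsilon>0$. In both cases, by (4.5) or (3.2), there is $c_0\in(0,1/2]$, depending on $\epsilon$, such that with probability at least $1-\epsilon$ we have $\kappa_j-\hat\kappa_{m+1}\gtrsim d_j$ for all $j\le c_0m$. Then (4.2) and (4.4) yield

$$\|Qb\|\lesssim\sum_{j\le m}j^{-\beta}d_j^{-1}\|\Delta\phi_j\|+(c_0m)^{1/2-\beta}.$$

In both cases $j^{-\beta}d_j^{-1}\kappa_j^{1/2}\lesssim j^{(\alpha-1)/2}$. In the first this follows from $\kappa_j\le C/j$ and $\delta-\beta\le\alpha/2$, and in the second from (3.2) and $\beta>1/2$. By (4.1), the sum therefore has expectation $\lesssim n^{-1/2}m^{(\alpha+1)/2}\asymp m^{1/2-\beta}$. This proves (3.5).

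4.2. *Proof of* (3.6). The following construction will be used again in Section 5.4. Let $\delta<\infty$, let $J,N$ be integers with $2J\le N\le J^\alpha$, and put $\gamma=J^{-\delta}\le N^{-1}$. Define

$$\kappa_j=\begin{cases}N^{-1}+\gamma+j^{-\delta}+j^{-\alpha}1(j\le J),&j\le N,\\ N^{-1}+\gamma(2N-j)/N,&N<j\le2N,\\ j^{-\alpha},&j>2N,\end{cases}\qquad b=J^{-\beta}\sum_{J<j\le2J}\phi_j.\tag{4.7}$$

Then $\sum_j\kappa_j\le4+2\sum_jj^{-\alpha}$. Condition (3.2) holds because $N^{-1}\ge J^{-\alpha}$. Condition (3.3) holds because $\gamma/N\ge N^{-\delta-1}$ and the spacing at $j=2N$ is at least $1/(2N)$.

Take $a=0$, standard normal errors and, after rescaling, $\mathcal I=[0,1]$. Let the $\phi_j$ be the Walsh functions, ordered so that the first $2N$ are Rademacher functions. On the span of those, $\int f^4\le3\|f\|^4$. It follows that $\int E(X^4)$ will be uniformly bounded in all our examples.

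To prove (3.6) we may assume $\delta<\infty$, since $\nu$ is constant for large $\delta$. Put $y=\nu+1-2\beta\in[\alpha+1,2\alpha]$ and $p=y/(\alpha+1)$, so that $1\le p<\min(2,\alpha)$. We claim that

$$\delta+1>p+\nu/2.\tag{4.8}$$

If $\nu=\alpha+2\beta$, this is the hypothesis. Otherwise $\delta\ge(3\nu-2\beta-1)/4$, and since $2<y\le2\alpha$,

$$\delta+1-\nu/2\ge(y+2)/4>2y/(y+2)\ge p.$$

Let $m_0=n^{1/\nu}$, $J=\lfloor m_0^{1-\tau}\rfloor$, $N=\lceil m_0^{p+\tau}\rceil$ and $h=J/(Nn^{1/2})$. By (4.8) and $\nu>2$, a small enough $\tau>0$ gives

$$2J\le N\le J^\alpha,\qquad h=o(N^{-1}),\qquad \gamma+(Nn)^{-1/2}=o(h).\tag{4.9}$$

Suppose first that $m>N$. In this case take $X$ Gaussian with $\kappa_j=j^{-\alpha}$, and $b=0$. Then $\|\hat b\|^2\ge\sum_{N/2<j\le N}Z_j^2/(n\hat\kappa_j)$, where the $Z_j$ are independent standard normal variables. By (4.6), this is in probability at least of order $N^{\alpha+1}/n\ge m_0^{1-2\beta+\tau(\alpha+1)}$.

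Suppose next that $m\le N$. Use (4.7), put $v=b/\|b\|$, and let $X=G+h^{1/2}\chi v$. Here $G$ is centred Gaussian with covariance $\Sigma=K-h\,v\otimes v$, which is positive by (4.9). The independent variable $\chi$ equals $\pm n^{1/2}$ with probability $1/(2n)$ each, and is zero otherwise.

The covariance of $X$ is $K$. For $J<j\le2J$ we have $E(\xi_j^4)\le8(3\kappa_j^2+nh^2/J^2)\le32\kappa_j^2$, and the other scores are Gaussian. So this distribution is in $\mathcal F_\delta$.

With probability tending to $e^{-1}$, all the $\chi_i$ vanish. Conditional on that event, $\hat K$ is the sample covariance of the $G_i$. Since $\|(K-N^{-1}I)v\|\le2\gamma$ and $\langle\Sigma v,v\rangle\le3/N$, applying (4.1) to $G$ gives

$$\|\{\hat K-(N^{-1}-h)I\}v\|\le2\gamma+O_p\{(Nn)^{-1/2}\}=o_p(h).$$

By interlacing, $\lambda_{2N-1}(\Sigma)\ge\kappa_{2N}=N^{-1}$. Hence (4.3) gives $\hat\kappa_N\ge N^{-1}-o_p(h)$. By (4.2), the projection of $v$ onto $\operatorname{span}(\hat\phi_1,\dots,\hat\phi_N)$ has norm $o_p(1)$. As $\hat b$ lies in that span,

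$$\|\hat b-b\|^2\ge\{1-o_p(1)\}J^{1-2\beta},\qquad\text{where }J^{1-2\beta}\ge m_0^{1-2\beta+\tau(2\beta-1)}.$$

Neither bound depends on $m$, and (3.6) follows.

**5. Derivation of Theorems 2 and 3.**

5.1. *Proof of* (3.8). The next lemma is proved in Section 5.2.

LEMMA 5.1. *Under (3.1) and (3.7), with probability $1-O(n^{-1})$ we have $\mu_l\le\kappa_{2J}+h_l$ for all $0\le l\le\ell$.*

We have $\tilde g=\tilde Kb+n^{-1}\sum_i\varepsilon_iX_i$, and $S_0,S_1$ depend only on the $X_i$. Therefore, for $S=S_0$ or $S_1$ and $Q=I-\Pi_S$,

$$E\|b_S-b\|^2\le E\|Qb\|^2+Cn^{-1}E\operatorname{tr}(\Pi_S\tilde K^+).\tag{5.1}$$

The orthogonal complement of $S_0$ in $S_1$ has dimension at most $2J(\ell+1)$ and lies in the range of $P_\lambda$. So the trace is at most $nr+2(\ell+1)J^{\alpha+1}$. Since $\nu\ge\alpha+2\beta$,

$$nr\ge J^{\alpha+1},\tag{5.2}$$

and the last term in (5.1) is $O(r)$.

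It remains to prove that $E\|Qb\|^2\lesssim r$. Events of probability $O(n^{-1})$ may be discarded, because $\|Qb\|\lesssim1$ and $n^{-1}\le r$. We thus assume the conclusion of Lemma 5.1 and, by Chebyshev's inequality, that $\operatorname{tr}\tilde K\le2C$.

Put $T=\tilde\kappa_{\tilde m+1}$ and $\rho=(nr)^{-1/2}$. From (2.2) and $(\tilde m+1)T\le\operatorname{tr}\tilde K$, we obtain

$$\tilde m+1>nrT,\qquad T\le(2C)^{1/2}\rho.\tag{5.3}$$

Define $U_j\ge0$ by $\kappa_jU_j^2=\|\Delta\phi_j\|^2+n^{-1}\langle\tilde V\phi_j,\phi_j\rangle$. Then

$$E(U_j^2)\lesssim n^{-1},\qquad \langle H_{\kappa_j}\phi_j,\phi_j\rangle\le\kappa_jU_j^2.\tag{5.4}$$

As $S\supset S_0$, (4.2) shows that

$$\|Q\phi_j\|\le\kappa_j^{1/2}U_j/(\kappa_j-T)\qquad\text{if }\kappa_j>T.\tag{5.5}$$

Suppose first that $\nu=2\alpha+2\beta-1$. Then $\rho\le J^{-\alpha}$. So for a small constant $c_0$ and all $j\le c_0J$, we have $\kappa_j\ge2T$, and hence $\|Q\phi_j\|\lesssim j^{\alpha/2}U_j$. By (4.4), Minkowski's inequality and (5.2),

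$$E\|Qb\|^2\lesssim n^{-1}\Big(\sum_{j\le J}j^{\alpha/2-\beta}\Big)^2+r\le n^{-1}J^{\alpha+1}+r\le2r.\tag{5.6}$$

Now suppose that $\nu<2\alpha+2\beta-1$. Then $\delta\le(3\nu-2\beta-1)/4$, and by enlarging the class we may assume equality. This gives

$$\beta<\delta<\nu,\qquad \rho J^{2\delta+1}\le n.\tag{5.7}$$

Put

$$\rho_0=\rho J^{-\eta},\qquad M=\tfrac12nr\rho_0=\tfrac12\rho^{-1}J^{-\eta},\qquad \Theta=(2/M)^{1/2}\|\Delta\|_{\rm HS}.$$

By (5.2) and $\eta<(\alpha-1)/2$, we have $M\ge4J$. By (4.1) and (5.7), $E(\Theta^2)\lesssim\rho J^\eta/n\le J^{-2\delta}$.

Let $\tilde J$ be the largest positive integer $j\le(2C)^{-1/\alpha}J$ for which $c_1j^{-\delta}\ge2\Theta$, or zero if there is none. Then $(\tilde J+1)^{1-2\beta}\lesssim r+\Theta^{(2\beta-1)/\delta}$. Since $(2\beta-1)/\delta<2$, Jensen's inequality gives

$$E(\tilde J+1)^{1-2\beta}\lesssim r.\tag{5.8}$$

We shall show that

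$$\|Q\phi_j\|\lesssim(j^{\alpha/2}+\rho^{1/2}j^\delta)U_j\qquad\text{for }j\le\tilde J.\tag{5.9}$$

For these $j$ we have $\kappa_j\ge2\lambda$ and $\kappa_j-\kappa_{2J}\ge c_1j^{-\delta}$. There are three cases.

(a) If $\kappa_j\ge2T$, then (5.9) follows from (5.5) and (3.2).

(b) If $\rho_0\le\kappa_j<2T$, then (5.3) gives $\kappa_j\lesssim\rho$ and $\tilde m+1>M$. By (4.3),

$$T\le\kappa_{2J}+(\tilde m+2-2J)^{-1/2}\|\Delta\|_{\rm HS}\le\kappa_{2J}+\Theta.$$

Thus $\kappa_j-T\ge c_1j^{-\delta}/2$, and (5.5) again gives (5.9).

(c) If $\kappa_j<\rho_0$, then $h_\ell\le J^{-\nu}\le\kappa_j-\kappa_{2J}<h_0$. Let $l$ be the least index with $h_l\le\kappa_j-\kappa_{2J}$, so that $h_l\ge c_1J^{-\eta/3}j^{-\delta}$. Lemma 5.1 gives $\mu_l\le\kappa_j$, and $H_\mu$ is nondecreasing in $\mu$. By (5.4) and the definition of $W_l$,

$$\operatorname{dist}(\phi_j,W_l)\le\frac{(L\kappa_j)^{1/2}U_j}{h_l}\lesssim L^{1/2}J^{-\eta/6}\rho^{1/2}j^\delta U_j\le\rho^{1/2}j^\delta U_j.$$

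Since $S_1\supset P_\lambda W_l$, we have $\|Q\phi_j\|\le\|(I-P_\lambda)\phi_j\|+\operatorname{dist}(\phi_j,W_l)$. By (4.2), the first term is at most $2\kappa_j^{-1/2}U_j$. This completes the proof of (5.9).

Apply (4.4) with $k=\tilde J$, and argue as at (5.6), using (5.8) and (5.9). We find that

$$E\|Qb\|^2\lesssim r+n^{-1}\rho J^{2\delta-2\beta+2}=r(1+n^{-1}\rho J^{2\delta+1})\le2r,$$

the last step by (5.7). This proves (3.8).

5.2. *Proof of Lemma* 5.1. We use the logarithmic transformation of Catoni [5] and Minsker [15], and the trace argument of Hsu, Kakade and Zhang [10]. We claim that, for $\theta,x>0$,

$$P\Big\{\sup_{\|u\|=1}\big\langle(\Delta-\tfrac12\theta\tilde V)u,u\big\rangle>\frac{x}{n\theta}\Big\}\le\frac{n\theta^2E\|X\|^4}{2(e^x-1-x)}.\tag{5.10}$$

Suppose first that $X$ takes values in a space of finite dimension $d$. For independent random symmetric matrices $Z_i$, Lieb's theorem gives

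$$E\operatorname{tr}\exp\Big(\sum_iZ_i\Big)\le\operatorname{tr}\exp\Big(\sum_i\log Ee^{Z_i}\Big);$$

see [16], Lemma 3.4. Take $Z_0=-n\theta K$ and $Z_i=\log(I+\theta X_i\otimes X_i)$ for $1\le i\le n$, and call their sum $Z$. Then $E\operatorname{tr}e^Z\le\operatorname{tr}\exp\{n\log(I+\theta K)-n\theta K\}\le d$.

Since $\log(1+z)\ge z-z^2/2$ for $z\ge0$, we also have $Z\ge n\theta(\Delta-\frac12\theta\tilde V)$. Therefore

$$E\operatorname{tr}(e^Z-I-Z)\le-E\operatorname{tr}Z\le\tfrac12n\theta^2E\|X\|^4.$$

The function $e^z-1-z$ is nonnegative, and increasing for $z>0$, so Markov's inequality gives (5.10). For general $X$, apply this to its projection onto $\phi_1,\dots,\phi_d$. The operators converge in norm as $d\to\infty$, and Fatou's lemma gives the claim.

Now let $h=h_l$, $\theta=L/(2nh)$ and $x=L/8$. The right-hand side of (5.10) is $O(n^{-1})$, because $h^{-1}$ is bounded by a power of $n$.

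Put $\mu=\kappa_{2J}+h$. If $\dim W_\mu(h)>2J$, then $W_\mu(h)$ contains a unit vector $u$ orthogonal to $\phi_1,\dots,\phi_{2J}$. For this vector, $\langle Ku,u\rangle\le\kappa_{2J}$ and

$$\langle\tilde Ku,u\rangle\ge\mu-\|(\mu I-\tilde K)_+u\|>\mu-hL^{-1/2},\qquad \langle\tilde Vu,u\rangle<nh^2/L.$$

When $L\ge4$, it follows that $\langle(\Delta-\frac12\theta\tilde V)u,u\rangle>h/4=x/(n\theta)$. Hence $P(\mu_l>\kappa_{2J}+h_l)=O(n^{-1})$. As $\ell$ is fixed, the lemma follows.

5.3. *Proof of* (3.10). Use the notation of Section 5.1, with $\nu_0$ in place of $\nu$ and $S=S_0$. The argument up to (5.6) does not use Lemma 5.1, and it settles the case $\nu_0=2\alpha+2\beta-1$. In the remaining case we may enlarge the class so that $\delta=(3\nu_0-2\beta+1)/4$. Then $\beta<\delta<\nu_0$ and $\rho J^{2\delta}\le n$.

We first show that, for a constant $A$ and with probability $1-O(n^{-1})$,

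$$T\le t:=\min\big\{(2C)^{1/2}\rho,\ \max(J^{-\alpha},\,\kappa_J+AJ^{-\delta})\big\}.\tag{5.11}$$

By (5.3), we need only consider the case $\kappa_J<(2C)^{1/2}\rho$ and $T>J^{-\alpha}$. There (5.2) and (5.3) give $\tilde m\ge J$, so $T\le\tilde\kappa_{J+1}$.

Koltchinskii and Lounici ([14], Theorem 9) prove the following for a centred Gaussian sample with covariance $\Sigma$. For $x\ge1$, with probability at least $1-e^{-x}$, the operator-norm error of the sample covariance is

$$\lesssim(\|\Sigma\|z)^{1/2}+z,\qquad\text{where }z=(\operatorname{tr}\Sigma+x\|\Sigma\|)/n.$$

Apply this, with $x=\log n$, to the projection of $X$ onto $\phi_{J+1},\phi_{J+2},\dots$. As $\kappa_J\le C/J$, we have $z\lesssim n^{-1}$, and the error is $\lesssim(\rho/n)^{1/2}+n^{-1}\lesssim J^{-\delta}$. The min–max principle now gives $\tilde\kappa_{J+1}\le\kappa_J+AJ^{-\delta}$, proving (5.11).

By (3.2) and (4.5), there is a constant $c_0$ such that $\kappa_j-t\gtrsim j^{-\delta}$ for $j\le c_0J$. Divide these indices into blocks $k\le j<2k$, where $k=1,2,4,\dots$. For one block, let $w=\sum b_j\phi_j$ and $y=\min(\kappa_j-t)$. Then $\|w\|\lesssim k^{1/2-\beta}$ and $y\gtrsim k^{-\delta}$.

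The derivative in $s$ of $Qe^{s\tilde K}e^{-sK}w$ is $Qe^{s\tilde K}\Delta e^{-sK}w$. If $T\le t$, then $\|Qe^{s\tilde K}\|\le e^{st}$, and integrating gives

$$\|Qw\|\le\int_0^\infty\|\Delta e^{-s(K-tI)}w\|\,ds.$$

For Gaussian $X$, (4.1) gives $E\|\Delta v\|^2\lesssim n^{-1}\langle Kv,v\rangle$. Within the block, $\kappa_j^{1/2}e^{-s(\kappa_j-t)}\le(t^{1/2}+s^{-1/2})e^{-sy/2}$. Since $t$ is nonrandom, the root mean square of the integral is

$$\lesssim n^{-1/2}\|w\|(t^{1/2}y^{-1}+y^{-1/2})\lesssim n^{-1/2}k^{1/2-\beta}(\rho^{1/2}k^\delta+k^{\delta/2}).$$

Summing over blocks and adding the contribution of $j>c_0J$, we obtain

$$E\|Qb\|^2\lesssim r+n^{-1}\{r\rho J^{2\delta}+rJ^\delta+(\log J)^2\}\lesssim r.$$

Together with (5.1), this proves (3.10).

5.4. *Proofs of* (3.9) *and* (3.11). We use Assouad's lemma ([17], Theorem 2.12) in the following form. Let distributions be indexed by $\omega\in\{-1,1\}^{\mathcal K}$, with slopes satisfying $\langle b_\omega,e_k\rangle=\omega_k\theta_k$ for orthonormal functions $e_k$. Suppose the Kullback–Leibler divergence between the laws of the sample is at most $D$ whenever two indices differ in one place. Then every estimator satisfies

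$$\max_\omega E_\omega\|\bar b-b_\omega\|^2\ge\tfrac14e^{-D}|\mathcal K|\min_k\theta_k^2.\tag{5.12}$$

Errors are standard normal throughout. First take $X$ Gaussian with $\kappa_j=j^{-\alpha}$, $J=\lfloor n^{1/(\alpha+2\beta)}\rfloor$ and $b_\omega=J^{-\beta}\sum_{J<k\le2J}\omega_k\phi_k$, essentially as in [9]. The divergences are $2nJ^{-2\beta}\kappa_k=O(1)$. So (5.12) gives the lower bound $n^{-(2\beta-1)/(\alpha+2\beta)}$ on all our classes, including $\mathcal H$.

For (3.9), it remains to treat $\nu>\alpha+2\beta$. Here $\alpha\le(3\nu-2\beta-1)/4\le\delta$, so by shrinking the class we may assume $\delta=(3\nu-2\beta-1)/4$. Use (4.7), with $J=\lfloor n^{1/\nu}\rfloor$ and $N=\lfloor J^{(\nu+1-2\beta)/2}\rfloor$. Comparison of exponents shows that $2J\le N\le J^\alpha$ and

$$N^2\asymp nJ^{1-2\beta},\qquad nN\gamma^2\asymp J,\qquad N\gamma\to0,\qquad n\gamma\to\infty.\tag{5.13}$$

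The idea is to subtract from $K$ an operator of rank one, so that $b$ is spread over about $N$ eigenfunctions of what remains. The part subtracted will be carried by rare observations. Put

$$u=(\gamma/J)^{1/2}\sum_{J<j\le2J}\phi_j+(\gamma/N)^{1/2}\sum_{N<j\le2N}\phi_j,\qquad \Sigma=K-u\otimes u,$$

and let $\mathcal K$ be the set of integers in $[5N/4,7N/4]$.

We find eigenfunctions of $\Sigma$ from the secular equation; compare [3]. For $k\in\mathcal K$, the function $f(s)=\sum_j\langle u,\phi_j\rangle^2/(\kappa_j-s)$ increases from $-\infty$ to $\infty$ on $(\kappa_{k+1},\kappa_k)$. Let $s_k=\kappa_k-x_k\gamma/N$, with $0<x_k<1$, solve $f(s_k)=1$. Then $w_k=(K-s_kI)^{-1}u$ satisfies $\Sigma w_k=s_kw_k$ and $\langle u,w_k\rangle=1$. As the $s_k$ are distinct, the functions $e_k=w_k/\|w_k\|$ are orthonormal.

For $J<j\le2J$ we have $\gamma/4\le\kappa_j-s_k\le2\gamma$. Consequently

$$1=f(s_k)=O(1)+\sum_{N<j\le2N}\frac1{k-j+x_k}=O(1)+\frac1{x_k}-\frac1{1-x_k}.$$

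In the last step, the terms with $j<k$ sum to $\log N+O(1)$, and those with $j>k+1$ to $-\log N+O(1)$. So $x_k$ is bounded away from 0 and 1. It follows that

$$\|w_k\|^2=O(\gamma^{-1})+\frac N\gamma\sum_{N<j\le2N}(k-j+x_k)^{-2}\asymp\frac N\gamma,\qquad \langle b,w_k\rangle\asymp J^{1/2-\beta}\gamma^{-1/2}.$$

Thus, uniformly in $k\in\mathcal K$,

$$\langle u,e_k\rangle^2\asymp\gamma/N,\qquad \langle b,e_k\rangle^2\asymp J^{1-2\beta}/N.\tag{5.14}$$

Let $R_\omega$ be the orthogonal map that multiplies each $e_k$ by $\omega_k$ and fixes their orthogonal complement. It commutes with $\Sigma$, and with the projection $\Pi$ onto $\operatorname{span}(\phi_1,\dots,\phi_{2N})$.

Put $q=(n\gamma)^{-2}$ and $\sigma^2=n\gamma/N$. By (5.13), $q\to0$, and both $\|u\|^2=2\gamma$ and $q\sigma^2$ are $o(N^{-1})$. Hence $\Sigma-q\sigma^2\Pi$ is positive. Define

$$X_\omega=G+B(\sigma Z+q^{-1/2}\zeta R_\omega u),\qquad b_\omega=R_\omega b.$$

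Here $G$ is centred Gaussian with covariance $\Sigma-q\sigma^2\Pi$, $Z$ is standard normal on the range of $\Pi$, $B$ is Bernoulli with mean $q$, and $\zeta$ is a symmetric random sign. All four are independent.

When $R_\omega=I$, the covariance of $X_\omega$ is $K$. The scores with $j>2N$ are Gaussian, while for $j\le2N$, by (5.13),

$$E(\xi_j^4)\lesssim\kappa_j^2+q\sigma^4+\frac{\gamma^2}{qJ^2}=\kappa_j^2+\frac1{N^2}+\frac{n^2\gamma^4}{J^2}\lesssim\kappa_j^2.$$

So this distribution belongs to $\mathcal F_\delta$. The others are its images under the maps $R_\omega$, and therefore belong too.

Let $\omega$ and $\omega'$ differ only at $k$. Revealing $G$, $B$ and $\zeta$ can only increase the divergence. By the chain rule, the divergence for the whole sample is at most

$$2n\sigma^{-2}\langle u,e_k\rangle^2+2n\langle b,e_k\rangle^2E\langle X_\omega,e_k\rangle^2.\tag{5.15}$$

The first term comes from the curves and the second from the responses. Since $E\langle X_\omega,e_k\rangle^2=s_k+\langle u,e_k\rangle^2\lesssim N^{-1}$, both are $O(1)$ by (5.13) and (5.14). Now (5.12) gives a lower bound of order $J^{1-2\beta}$, which proves (3.9).

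For (3.11) with $\nu_0>\alpha+2\beta$, we may likewise assume $\delta=(3\nu_0-2\beta+1)/4$. Define $J$ and $N$ using $\nu_0$. Then (5.14) and $N^2\asymp nJ^{1-2\beta}$ still hold, and now $nN\gamma^2\asymp1$. Keep $b_\omega$, and take $X_\omega$ centred Gaussian with covariance

$$K_\omega=R_\omega KR_\omega=\Sigma+R_\omega u\otimes R_\omega u.$$

These distributions lie in $\mathcal N_\delta$. The operators $K_\omega$ agree on the kernel of $\Pi$, and are at least $N^{-1}I$ on its range. For neighbouring indices,

$$N^2\|K_\omega-K_{\omega'}\|_{\rm HS}^2\le16N^2\|u\|^2\langle u,e_k\rangle^2\lesssim N\gamma^2\asymp n^{-1}.$$

The divergence between the laws of one curve is $\frac12\sum_i\{z_i-\log(1+z_i)\}$, where the $z_i$ are the eigenvalues of $K_{\omega'}^{-1/2}(K_\omega-K_{\omega'})K_{\omega'}^{-1/2}$ on the range of $\Pi$. It is therefore $O(n^{-1})$. The responses contribute the second term of (5.15), which is again $O(1)$. Result (3.11) now follows from (5.12).
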